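\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\trace}{\operatorname{trace}}
\numberwithin{equation}{section}

\title{Variable metric methods without smoothness: convergence of BFGS, stable failure and the rate of Shor's r-algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The BFGS method is widely used on nonsmooth functions, although Powell's convergence theorem requires smoothness. We prove that BFGS with any Armijo--Wolfe line search converges when the objective is the sum of a smooth convex function and a sublinear function centred at a minimizer. This covers every norm, with rate $O(n^{-2})$, and gives local convergence for every smooth plus polyhedral convex problem with a unique solution. The proof adapts the argument by which Ringh and Sharma rule out covariance collapse in Kalman-Langevin dynamics. We then show that Powell's theorem is false for general convex functions. Moreover, for a nonconvex Lipschitz semi-algebraic function on the plane, BFGS with the standard bracketing line search converges to a non-stationary point from an open set of initial data. This answers the challenge of Lewis and Overton in the negative. Finally, we prove the conjecture of Burke, Lewis and Overton that Shor's r-algorithm converges linearly on quadratics, at a rate independent of the conditioning.
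\end{abstract}

\section{Introduction}

Many optimization problems in statistics and engineering have objectives that are not differentiable at the solution. Sparse regression, exact penalty functions and eigenvalue optimization are examples. A popular way to minimize such a function $f:\R^d\to\R$ is to ignore the kinks and run the preconditioned descent
\begin{align}\label{eq:step}
 s_k=x_{k+1}-x_k=-t_kH_kg_k,\qquad g_k\in\partial f(x_k),
\end{align}
with positive definite matrices $H_k$. For fixed $0<c_1<c_2<1$, the step size $t_k>0$ is required to satisfy the Armijo and Wolfe conditions
\begin{align}\label{eq:AW}
 f(x_{k+1})\le f(x_k)+c_1\,g_k\cdot s_k,\qquad g_{k+1}\cdot s_k\ge c_2\,g_k\cdot s_k .
\end{align}
With $y_k=g_{k+1}-g_k$, the BFGS method updates $B_k=H_k^{-1}$ by
\begin{align}\label{eq:bfgs}
 B_{k+1}=B_k-\frac{g_kg_k^\top}{g_k^\top H_kg_k}+\frac{y_ky_k^\top}{y_k\cdot s_k}.
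\end{align}

For convex $C^2$ functions with bounded level sets, Powell \cite{Pow76} proved that $f(x_k)\to\min f$. His proof compares the trace and the determinant of $B_k$ (see also \cite{BN89}). It needs a bound on $|y_k|^2/(y_k\cdot s_k)$, which fails when a short step crosses a kink.

Lewis and Overton \cite{LO13} nevertheless found BFGS to be reliable on nonsmooth problems. They analysed the absolute value and, with exact line search, the Euclidean norm in the plane. In \cite[Challenge~7.1]{LO13} they put forward the following statement. If $f$ is locally Lipschitz and semi-algebraic with bounded level sets, and $x_0,H_0$ are random, then with probability one all cluster points of BFGS with their bracketing line search are Clarke stationary. (The challenge also predicts a linear rate.)

The closest positive result is due to Guo and Lewis \cite{GL18}. They extend Powell's theorem to certain convex functions that are smooth away from the minimizer, such as the Euclidean norm. This leaves out the $\ell^1$ norm, and even $u^2+|v|$ on $\R^2$. One function that is unbounded below is treated in \cite{XW17}, and piecewise smooth functions are treated in \cite{Geb25} under hypotheses on the generated matrices. The negative results known to us concern exact line searches \cite{YVGS10,LZ15}, limited memory variants \cite{AO21}, or nonconvex functions with specially chosen initial data \cite{Mas04,Dai13}. They do not decide the challenge.

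Shor's r-algorithm \cite{Sho85} is another method of the form \eqref{eq:step}. Burke, Lewis and Overton \cite{BLO08} proved that it converges linearly on strictly convex quadratics in dimension two. They conjectured linear convergence in all dimensions, with an asymptotic rate independent of the conditioning.

In both methods the danger is that the preconditioner degenerates too early. Ringh and Sharma \cite[Lemma~2.2]{RS25} overcome the same danger for Langevin dynamics preconditioned by a covariance $\Sigma_t$. They pass to the evolution of $\Sigma_t^{-1}$, test it against a vector, and close the estimate with the Cauchy--Schwarz inequality, using no second derivatives of the rough part of the potential. The upper bound on $u^\top\Sigma_t^{-1}u$ then bounds the dissipation from below. At a kink, $B_k$ cannot be bounded in all directions. We show that it can be bounded along the single moving vector $x_k-x^*$, and that this is enough. The contributions of the paper are as follows.
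\begin{itemize}
\item[(i)] We prove convergence of BFGS, with a rate, for convex functions whose nonsmooth part is positively homogeneous about a minimizer (Theorem~\ref{thm:main}). The kinks may have any dimension and structure, and nothing is assumed about the generated matrices.
\item[(ii)] The same estimate tells us where a counterexample has to be sought. We give a convex function with four affine pieces for which Powell's theorem fails (Theorem~\ref{thm:convex}). By a separate feedback argument we make the failing orbit attracting, and so disprove the statement of Lewis and Overton (Theorem~\ref{thm:stable}).
\item[(iii)] Bounding the inverse preconditioner of the r-algorithm in the same way, we prove the conjecture of \cite{BLO08}. We also obtain linear convergence on every norm (Theorem~\ref{thm:shor}).
\end{itemize}
Sections~\ref{sec:conv}, \ref{sec:fail} and~\ref{sec:shor} treat (i), (ii) and (iii), respectively.

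\paragraph{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\partial f$ for the Clarke subdifferential. For convex $f$ this is the usual subdifferential. A point $x$ is Clarke stationary if $0\in\partial f(x)$. A \emph{BFGS sequence} is an infinite sequence satisfying \eqref{eq:step}--\eqref{eq:bfgs}, with $H_0$ positive definite and all $g_k\ne0$. We put
\[
 \gamma_k=g_k^\top H_kg_k,\qquad \ell_k=-g_k\cdot s_k=t_k\gamma_k,\qquad \sigma_k=y_k\cdot s_k,
\]
and $\delta_k=f(x_k)-\min f$ when the minimum exists. Then \eqref{eq:AW} reads
\begin{align}\label{eq:AW2}
 c_1\ell_k\le f(x_k)-f(x_{k+1}),\qquad \sigma_k\ge(1-c_2)\ell_k .
\end{align}
We use the standard facts that \eqref{eq:bfgs} preserves positive definiteness, that $B_{k+1}s_k=y_k$, and that
\begin{align}\label{eq:det}
 \frac{\det B_{k+1}}{\det B_k}=\frac{\sigma_k}{s_k^\top B_ks_k}=\frac{\sigma_k}{t_k\ell_k}.
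\end{align}

\section{Convergence of BFGS for nonsmooth convex functions}\label{sec:conv}

In this section we first bound $B_k$ along one direction, and then deduce convergence. We work under the following assumption.

\begin{assumption}\label{ass}
The function $f:\R^d\to\R$ is convex with a minimizer $x^*$, and the set $S=\{f\le f(x_0)\}$ is bounded. On an open set containing $S$,
\[
 f(x)=h(x)+\psi(x-x^*),
\]
where $h:\R^d\to\R$ is convex with $L$-Lipschitz gradient, $L\ge0$, and $\psi:\R^d\to\R$ is convex and positively homogeneous of degree one.
\end{assumption}

\begin{remark}
Every norm satisfies the assumption with $L=0$, for every $x_0$. Other examples are $u^2+|v|$, and $\sqrt{x^\top Ax}+x^\top A'x$ with $A$ positive semi-definite and $A'$ positive definite.
\end{remark}

Let $R=\max_{x\in S}|x-x^*|$, let $G$ bound the subgradients of $f$ on $S$, and put
\[
 K=(x_0-x^*)^\top B_0(x_0-x^*)+\delta_0/c_1 .
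\]
The main result of this section is the following.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Then every BFGS sequence satisfies
\begin{align}\label{eq:rate}
 f(x_n)-\min f\le\frac{6}{c_1(1-c_2)}\Big(\frac{LR^2}{n}+\frac{K}{n^2}\Big)
\end{align}
for all $n\ge1$ such that $n\ge d\ln\big(1+G^2\|H_0\|n^3/K\big)$.
\end{theorem}

The proof requires two lemmas. The first is the counterpart of the inverse covariance estimate of \cite{RS25}.

\begin{lemma}\label{lem:inverse}
Consider a BFGS sequence and vectors $u_k$ such that $u_{k+1}-u_k$ is a multiple of $s_k$. Then $Q_k=u_k^\top B_ku_k$ satisfies
\begin{align}\label{eq:identity}
 Q_{k+1}=Q_k-\frac{(g_k\cdot u_k)^2}{\gamma_k}+\frac{(y_k\cdot u_{k+1})^2}{\sigma_k}.
\end{align}
If Assumption~\ref{ass} holds and $u_k=x_k-x^*$, then
\begin{align}\label{eq:inverse}
 Q_n+\sum_{k<n}\frac{\delta_k^2}{\gamma_k}\le K+nLR^2 .
\end{align}
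\end{lemma}

The second lemma replaces Powell's comparison of trace and determinant. It uses neither convexity nor smoothness.

\begin{lemma}\label{lem:det}
Consider a BFGS sequence with $|g_k|\le G$. Let $\theta>0$ and $\Lambda=4G^2/((1-c_2)\theta)$. Then, for all $n$,
\[
 \prod_{k<n}\frac{(1-c_2)\gamma_k}{\ell_k+\theta}\le\det(I+\Lambda H_0).
\]
\end{lemma}

We record two consequences. The first applies, for instance, to the lasso, to hinge loss classification and to linear programs in exact penalty form.

\begin{corollary}\label{cor:local}
Let $f=h+p$, where $h$ is convex with Lipschitz gradient and $p$ is a maximum of finitely many affine functions. Suppose that $f$ has a unique minimizer $x^*$. Then there is $\varepsilon_0>0$, depending only on $f$, such that the conclusion of Theorem~\ref{thm:main} holds for every $H_0$ and every $x_0$ with $f(x_0)\le\min f+\varepsilon_0$.
\end{corollary}
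\begin{proof}
Near $x^*$ we have $p(x)=p(x^*)+\psi(x-x^*)$, where $\psi$ is the maximum of the linear parts of the pieces active at $x^*$. The sets $\{f\le\min f+\varepsilon\}$ are compact and shrink to $x^*$. So Assumption~\ref{ass} holds when $\varepsilon_0$ is small.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $f$ be locally Lipschitz, not necessarily convex. Consider a BFGS sequence with bounded $g_k$ and with $f(x_k)$ bounded below. Then there is no vector $v$ such that $g_k\cdot v=1$ for all large $k$.
\end{corollary}
\begin{proof}
Otherwise \eqref{eq:identity} with $u_k=v$ gives $\sum_k1/\gamma_k<\infty$, so $\gamma_k\to\infty$. By \eqref{eq:AW2}, $\ell_k\to0$. This contradicts Lemma~\ref{lem:det} with $\theta=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:inverse}}
\begin{proof}
Since $B_ks_k=-t_kg_k$ and $g_k\cdot s_k=-t_k\gamma_k$, the matrix $B_k-g_kg_k^\top/\gamma_k$ annihilates $s_k$. Its quadratic form therefore has the same value at $u_{k+1}$ as at $u_k$. This proves \eqref{eq:identity}.

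Now let Assumption~\ref{ass} hold and let $u_k=x_k-x^*$. All iterates lie in $S$, and $g_k=\nabla h(x_k)+p_k$ with $p_k\in\partial\psi(u_k)$. Split $y_k=y^h_k+y^\psi_k$ and $\sigma_k=\sigma^h_k+\sigma^\psi_k$ accordingly. For the smooth part we have $|y_k^h|^2\le L\sigma_k^h$ by \cite[Theorem~2.1.5]{Nes18}, and hence
\[
 (y_k^h\cdot u_{k+1})^2\le LR^2\sigma_k^h .
\]
For the nonsmooth part, put $b_k=y_k^\psi\cdot u_{k+1}$. Homogeneity gives $p_j\cdot u_j=\psi(u_j)$ and $p_j\cdot u\le\psi(u)$ for all $u$. Thus $b_k\ge0$ and $y_k^\psi\cdot u_k\le0$, so that $b_k\le\sigma_k^\psi$. Moreover, by convexity of $h$,
\begin{align}\label{eq:b}
 0\le b_k=\psi(u_{k+1})-\psi(u_k)-p_k\cdot s_k\le f(x_{k+1})-f(x_k)-g_k\cdot s_k\le\ell_k .
\end{align}
Therefore $b_k^2\le\ell_k\sigma_k^\psi$, and the Cauchy--Schwarz inequality yields
\[
 (y_k\cdot u_{k+1})^2\le\Big(\sqrt{LR^2\sigma_k^h}+\sqrt{\ell_k\sigma_k^\psi}\Big)^2\le(LR^2+\ell_k)\,\sigma_k .
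\]
Insert this in \eqref{eq:identity} and sum over $k<n$. Convexity gives $g_k\cdot u_k\ge\delta_k$, and \eqref{eq:AW2} gives $\sum_k\ell_k\le\delta_0/c_1$. We obtain \eqref{eq:inverse}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}}
\begin{proof}
Define
\[
 P_k=\frac{\det B_k}{\det(B_k+\Lambda I)}=\frac1{\det(I+\Lambda H_k)}\in(0,1).
\]
By \eqref{eq:AW2} and \eqref{eq:det}, $\det B_{k+1}/\det B_k\ge(1-c_2)\gamma_k/\ell_k$. Since $B_{k+1}\preceq B_k+y_ky_k^\top/\sigma_k$, we also have
\[
 \frac{\det(B_{k+1}+\Lambda I)}{\det(B_k+\Lambda I)}
 \le1+\frac{y_k^\top(B_k+\Lambda I)^{-1}y_k}{\sigma_k}
 \le1+\frac{4G^2}{\Lambda(1-c_2)\ell_k}=\frac{\ell_k+\theta}{\ell_k}.
\]
The factors $1/\ell_k$, which are large for a short step across a kink, cancel in the quotient. Thus $P_{k+1}/P_k\ge(1-c_2)\gamma_k/(\ell_k+\theta)$. Multiply over $k<n$ and use $P_n<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
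\begin{proof}
Let $\varepsilon$ be the right hand side of \eqref{eq:rate}, and suppose that $\delta_n>\varepsilon$. Take $\theta=\varepsilon/(c_1n)$. As $\delta_k$ decreases, \eqref{eq:AW2} gives
\[
 \sum_{k<n}\frac{\ell_k+\theta}{\delta_k^2}\le\frac1{c_1}\sum_{k<n}\Big(\frac1{\delta_{k+1}}-\frac1{\delta_k}\Big)+\frac{n\theta}{\varepsilon^2}\le\frac2{c_1\varepsilon}.
\]
Apply the inequality of arithmetic and geometric means to this sum and to the sum in \eqref{eq:inverse}. Multiplying the results, we get
\[
 \Big(\prod_{k<n}\frac{\ell_k+\theta}{\gamma_k}\Big)^{1/n}\le\frac{2}{c_1\varepsilon n}\Big(\frac Kn+LR^2\Big)=\frac{1-c_2}{3}.
\]
Lemma~\ref{lem:det} now gives $3^n\le(1+\Lambda\|H_0\|)^d$. On the other hand, $\varepsilon\ge6K/(c_1(1-c_2)n^2)$ implies
\[
 \Lambda=\frac{4G^2c_1n}{(1-c_2)\varepsilon}\le\frac{G^2n^3}{K}.
\]
So $(1+\Lambda\|H_0\|)^d\le e^n$ by the condition on $n$, a contradiction.
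\end{proof}

\section{Failure of BFGS and its stability}\label{sec:fail}

Suppose that BFGS converges to a non-stationary point while cycling through finitely many gradients. The origin is then outside the convex hull of these gradients. By Corollary~\ref{cor:affine}, it must lie in their affine hull. A triangle in the plane is the natural candidate, and we show that $(3,1)$, $(0,4)$, $(-3,1)$ works. In this section we write $x=(z,\tau)\in\R^2$ and $J(z,\tau)=(-z,\tau)$.

\begin{theorem}\label{thm:convex}
Let $0<c_1<c_2<1$, and consider the convex function
\[
 f(z,\tau)=\max\{3|z|+\tau,\ 4\tau,\ -\tau-2\},
\]
which has bounded level sets and minimum value $-1$. There is a BFGS sequence, with $f$ differentiable at every iterate, such that $x_k\to0$ and $f(x_k)\to0$.
\end{theorem}

In particular, the restriction on $x_0$ in Corollary~\ref{cor:local} cannot be dropped. However, Theorem~\ref{thm:convex} uses special initial data and special step sizes. The next result removes both features.

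The \emph{bracketing line search} of \cite{LO13} starts with $t=1$, $t_-=0$ and $t_+=\infty$. If the Armijo condition fails at $t$, it sets $t_+=t$. Otherwise, if the Wolfe condition fails, it sets $t_-=t$. Otherwise it accepts $t$. The next trial is $(t_-+t_+)/2$ if $t_+<\infty$, and $2t_-$ if not. Below, all trial points are points of differentiability, and all tests are decided by strict inequalities.

\begin{theorem}\label{thm:stable}
Let $0<c_1\le1/4$ and $c_1<c_2<1$. There are a Lipschitz semi-algebraic function $f:\R^2\to\R$ with bounded level sets, and a nonempty open set of pairs $(x_0,H_0)$, with the following property. From each such pair, BFGS with the bracketing line search generates an infinite sequence converging to the origin, and $0\notin\partial f(0)$.
\end{theorem}

Hence BFGS fails with positive probability whenever the law of $(x_0,H_0)$ has full support.

\begin{remark}
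We do not claim convexity in Theorem~\ref{thm:stable}, and we leave open whether almost sure convergence holds for convex functions. Nor does Theorem~\ref{thm:main} give the linear rate that is observed for BFGS in experiments.
\end{remark}

Both proofs use the following symmetry. If $f$ is positively homogeneous and $f\circ J=f$, then for $\lambda>0$ the map
\begin{align}\label{eq:sym}
 (x,H)\mapsto(\lambda Jx,\lambda JHJ)
\end{align}
commutes with a BFGS step of any size $t$, and it preserves the outcome of both tests in \eqref{eq:AW}.

\subsection{Proof of Theorem~\ref{thm:convex}}
\begin{proof}
On the half-plane $\tau>0$, the function $f$ is homogeneous. It equals $3|z|+\tau$ for $|z|>\tau$ and $4\tau$ for $|z|<\tau$. For $0<\rho<1/3$, let
\[
 x_0=\Big(\frac2{1+\rho},\frac1{1-\rho}\Big),\qquad B_0=\frac{3\rho}2\begin{pmatrix}3&1\\1&3\end{pmatrix},\qquad t_0=\frac{3\rho}2,\qquad t_1=\rho .
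\]
Then $g_0=(3,1)$ and $s_0=(-1,0)$, so that
\[
 x_1=\Big(\frac{1-\rho}{1+\rho},\frac1{1-\rho}\Big),\qquad g_1=(0,4),\qquad B_1=\begin{pmatrix}3&-3\\-3&3+4\rho\end{pmatrix}.
\]
Next, $s_1=(-1,-1)$, and
\[
 x_2=\rho Jx_0,\qquad g_2=(-3,1),\qquad B_2=\frac32\begin{pmatrix}3&-1\\-1&3\end{pmatrix}=\rho^{-1}JB_0J .
\]
The Wolfe condition holds at both steps, since $g_1\cdot s_0=0$ and $g_2\cdot s_1=2$. We have $\ell_0=3$ and $\ell_1=4$, while $f(x_0),f(x_1),f(x_2)$ tend to $7,4,0$ as $\rho\to0$. So the Armijo condition holds at both steps when $\rho$ is small. By \eqref{eq:sym} the two steps can be repeated forever, with $x_{k+2}=\rho Jx_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
We use the above orbit with $\rho=1/4$, scaled by the factor $15$. The proof has three parts:
\begin{itemize}
\item We change the function away from the orbit, so that the line search selects the required steps.
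\item We linearize a cycle of two steps, treating one gradient as a control.
\item We choose second derivatives of $f$ that act as stabilizing feedback.
\end{itemize}

\subsubsection{Selection of the step sizes}
Let $\varphi$ be a $C^2$ piecewise polynomial with finitely many pieces, such that $\varphi'>0$, $\varphi(r)=r$ for $r\le-1$, and $\varphi(r)=5r$ for $r\ge6$. Put
\[
 f_\varphi(z,\tau)=|z|\,\varphi(r),\qquad r=\tau/|z|,
\]
and extend by continuity to $z=0$. This function is semi-algebraic, homogeneous, invariant under $J$, and $C^2$ away from the origin. In particular it is Lipschitz. For $z>0$,
\begin{align}\label{eq:grad}
 \nabla f_\varphi=\big(\varphi(r)-r\varphi'(r),\ \varphi'(r)\big).
\end{align}
Away from the origin we have $\partial_\tau f_\varphi\ge\inf\varphi'>0$. Hence $0\notin\partial f_\varphi(0)$.

Fix one such function $\varphi_0$ with the values
\[
\begin{array}{c|ccccccc}
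 r&-40/51&-10/21&5/6&5/4&10/7&20/9&5\\\hline
 \varphi_0(r)&3&3.82&23/6&5.8&6&80/9&24
\end{array}
\]
and with $\varphi_0(r)=3+r$ near $5/6$, $\varphi_0(r)=4r$ near $20/9$, and $\varphi_0'(10/7)=1$. This is possible because the prescribed values are strictly increasing and the prescribed slopes are positive.

Start at $(-36,80)$, where $f_{\varphi_0}=320$ and the gradient is $\bar g:=(0,4)$, with
\[
 H=\begin{pmatrix}80&-60\\-60&60\end{pmatrix}.
\]
The first search direction is $(240,-240)$, with slope $-960$. The second is $(-40,0)$, with slope $-120$. The two line searches run as follows.
\[
\begin{array}{c|c|c|l}
 t&\text{trial point}&f_{\varphi_0}&\text{outcome}\\\hline
 1&(204,-160)&612&\text{Armijo fails}\\
 1/2&(84,-40)&320.88&\text{Armijo fails}\\
 1/4&(24,20)&92&\text{accepted; gradient }(3,1)\\\hline
 1&(-16,20)&92.8&\text{Armijo fails}\\
 1/2&(4,20)&96&\text{Armijo fails}\\
 1/4&(14,20)&84&\text{Armijo holds; Wolfe fails, as }\partial_zf_{\varphi_0}=32/7>3\\
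 3/8&(9,20)&80&\text{accepted; gradient }\bar g
\end{array}
\]
Here we used $84<92-30c_1$ and $80<92-45c_1$. All the inequalities are strict. So the outcomes are the same for all nearby starting data and all $\varphi$ that are sufficiently close to $\varphi_0$ in $C^1$. We shall change $\varphi_0$ only near $5/6$. The gradient at the beginning and at the end of this cycle is then still exactly $\bar g$.

\subsubsection{Linearization of a cycle}
Describe the starting data by $(x,s,D)$, where $s=-H\bar g/4$ is the first step, $x$ is the point it reaches, and $D=\det H$. These are local coordinates on the five-dimensional space of starting points and matrices. The data above correspond to $x=(24,20)$, $s=(60,-60)$ and $D=1200$.

In the plane, $H_{k+1}$ is determined by $H_{k+1}y_k=s_k$ and by its determinant:
\[
 H_{k+1}=\frac{s_ks_k^\top+(\det H_{k+1})\,y_k^\perp(y_k^\perp)^\top}{\sigma_k},\qquad (z,\tau)^\perp=(-\tau,z).
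\]
Let $g=(g_z,g_\tau)$ be the gradient at $x$, and let $y=g-\bar g$. Note that $y^\perp\cdot g=y^\perp\cdot\bar g=4g_z$. By \eqref{eq:det}, the next two determinants and the next two steps, of sizes $3/8$ and $1/4$, are
\begin{align*}
 D'&=-\frac D4\,\frac{\bar g\cdot s}{y\cdot s},& s'&=-\frac38\,\frac{(g\cdot s)s+4g_zD'y^\perp}{y\cdot s},\\
 D''&=\frac{3D'}8\,\frac{g\cdot s'}{y\cdot s'},& s''&=\frac14\,\frac{(\bar g\cdot s')s'+4g_zD''y^\perp}{y\cdot s'}.
\end{align*}
We use \eqref{eq:sym} to normalize $D=1200$. A cycle then acts by
\begin{align}\label{eq:cycle}
 (x,s)\mapsto\big(\lambda J(x+s'+s''),\ \lambda Js''\big),\qquad\lambda=(1200/D'')^{1/2}.
\end{align}
At the base data, with $g=(3,1)$, we find $D'=200$, $s'=(-15,0)$, $D''=75$, $s''=(-15,-15)$ and $\lambda=4$. So the base data are a fixed point of \eqref{eq:cycle}.

Introduce coordinates $w\in\R^4$ and perturb the gradient by writing
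\[
 x=\big(24(1+w_1),20(1+w_2)\big),\quad s=60(1+w_3,-1+w_4),\quad g=(3+p,1+q).
\]
The first order variations are
\begin{align*}
 \Delta\ln D'&=-\tfrac12(w_3+w_4)-\tfrac16(p-q),\\
 \Delta s'&=-15\big(\tfrac12(w_3+w_4)+\tfrac16(p-q),\ -w_3+\tfrac13q\big),\\
 \Delta\ln D''&=-\tfrac{11}6w_3-\tfrac12w_4-\tfrac16p+\tfrac{11}{18}q,\\
 \Delta s''&=-15\big(-\tfrac{11}3w_3-w_4-\tfrac13p+\tfrac89q,\ -\tfrac{10}3w_3-w_4+\tfrac{10}9q\big).
\end{align*}
Let $r(w)$ be the ratio $\tau/z$ at $x$. For a scalar control $v$, let $F(w,v)$ be the map \eqref{eq:cycle} with
\[
 g=\big(3-6v\,r(w),\ 1+6v\big).
\]
By \eqref{eq:grad}, this is the gradient when $\varphi(r)=3+r$ and $\varphi'(r)=1+6v$ at $r=r(w)$. To first order, $(p,q)=v(-5,6)$. Substituting in \eqref{eq:cycle}, we obtain to first order
\[
 F(w,v)=Mw+\beta v,\qquad r(w)=\tfrac56(1+o^\top w),
\]
where
\[
 M=\frac1{12}\begin{pmatrix}-48&0&-84&-12\\0&48&167&39\\0&0&-33&-9\\0&0&29&9\end{pmatrix},\quad
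 \beta=\frac1{12}\begin{pmatrix}128\\-339\\57\\-53\end{pmatrix},\quad
 o=\begin{pmatrix}-1\\1\\0\\0\end{pmatrix}.
\]

The eigenvalues of $M$ are $-4$, $4$ and $\mu=-1\pm\sqrt5/2$. Corresponding left eigenvectors are
\[
 (93,0,370,78),\qquad(0,285,637,138),\qquad(0,0,3-4\mu,3).
\]
Their products with $12\beta$ are $28860$, $-67620$ and $12-228\mu$, all nonzero. As the eigenvalues are distinct, $\beta,M\beta,M^2\beta,M^3\beta$ span $\R^4$. Thus the linear system is \emph{controllable}: any state can be steered to any other in four or more steps.

Corresponding right eigenvectors are $(1,0,0,0)$, $(0,1,0,0)$ and
\[
 \Big(\frac{4\mu-10}{\mu+4},\ \frac{6-13\mu}{\mu-4},\ 3,\ -4\mu-11\Big).
\]
None of them is orthogonal to $o$. For the last one this would require $17\mu^2+20\mu+16=0$, which has no real root. Thus the system is \emph{observable}: if $w\ne0$, then $o^\top M^jw\ne0$ for some $0\le j\le3$. Finally, $M^{-1}\beta=-(\tfrac14,\tfrac{17}{12},1,\tfrac83)$, so that
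\begin{align}\label{eq:nonzero}
 o^\top\beta=-\tfrac{467}{12}\ne0,\qquad o^\top M^{-1}\beta=-\tfrac76\ne0 .
\end{align}

\subsubsection{Stabilization}
The following lemma is an instance of nullification by memoryless output feedback, due to Artstein and Weiss \cite{AW05}. We include a proof.

\begin{lemma}\label{lem:null}
There are $N\ge8$ and real numbers $\kappa_0,\dots,\kappa_{N-1}$ such that
\[
 (M+\kappa_{N-1}\beta o^\top)\cdots(M+\kappa_0\beta o^\top)=0 .
\]
\end{lemma}
\begin{proof}
It suffices to find a product that annihilates one given vector $w^0\ne0$. Indeed, we can then annihilate the successive images of the four basis vectors, and append arbitrary factors. By observability, after some factors with $\kappa=0$ we may assume that $o^\top w^0\ne0$.

Consider the nonempty affine space of controls $(v_0,\dots,v_7)$ for which the recursion $w^{j+1}=Mw^j+\beta v_j$ ends at $w^8=0$. We claim that none of the affine functions $o^\top w^j$, $1\le j\le7$, vanishes identically on this space. For $j\le4$, the controls $v_0,\dots,v_{j-1}$ can be prescribed freely, and $o^\top\beta\ne0$. For $j>4$, we can steer to $w^j=M^{-1}\beta$, take $v_j=-1$, and use zero controls afterwards. Then $o^\top w^j\ne0$ by \eqref{eq:nonzero}.

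So some control in this space makes all of $o^\top w^0,\dots,o^\top w^7$ nonzero. Take $\kappa_j=v_j/(o^\top w^j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
To realize $N$ different gains by one function, we first replace the fixed point by a periodic orbit that visits $N$ different rays. The matrix $M^N-I$ is invertible. By the implicit function theorem, every small $v\in\R^N$ therefore determines a small solution of
\[
 w^{j+1}=F(w^j,v_j),\qquad j\in\mathbb Z/N\mathbb Z,
\]
which depends smoothly on $v$. Put $r_j=r(w^j)$.

For $i\ne j$, the function $r_j-r_i$ has nonzero derivative at $v=0$. Indeed, since $N\ge8$, we may assume that going from $j$ to $i$ takes at least four steps. The linearized system then has a periodic solution with $w^i=0$ and $w^j=\beta$, and $o^\top\beta\ne0$. Choose $v^*$ outside the kernels of these finitely many derivatives, and let $v=\varepsilon v^*$. For small $\varepsilon>0$, the numbers $r_j$ are distinct and close to $5/6$.

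Let $\chi$ be a $C^2$ piecewise polynomial that is supported in $[-1,1]$ and equals one near zero. For $0<\eta\le\varepsilon$ with $2\eta<\min_{i\ne j}|r_i-r_j|$, define
\[
 \varphi(r)=\varphi_0(r)+\sum_{j=0}^{N-1}\chi\Big(\frac{r-r_j}\eta\Big)\Big(6v_j(r-r_j)+\frac{18}5\kappa_j(r-r_j)^2\Big).
\]
Then $\|\varphi-\varphi_0\|_{C^1}=O(\varepsilon)$. So for small $\varepsilon$ we have $\varphi'>0$, and the line searches have the tabulated outcomes. Moreover,
\[
 \varphi(r_j)=3+r_j,\qquad\varphi'(r_j)=1+6v_j,\qquad\varphi''(r_j)=\tfrac{36}5\kappa_j .
\]

Let $T$ be the map \eqref{eq:cycle} with $g=\nabla f_\varphi(x)$, written in the coordinates $w$. It is $C^1$, and $T(w^j)=w^{j+1}$. By \eqref{eq:grad}, the derivative of $g$ with respect to $r$ at $r_j$ is $\frac{36}5\kappa_j(-r_j,1)$. As $\varepsilon\to0$, the derivative of $g$ with respect to $w$ at $w^j$ therefore tends to $\kappa_j(-5,6)^\top o^\top$. By the chain rule, the Jacobian of $T$ at $w^j$ tends to $M+\kappa_j\beta o^\top$.

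By Lemma~\ref{lem:null}, we can fix $\varepsilon$ so small that the Jacobian of $T^N$ at its fixed point $w^0$ has norm less than $1/2$. All $T$-orbits that start in a small open ball around $w^0$ then stay close to the periodic orbit. Along them the line searches have the tabulated outcomes, and $\lambda\ge2$ in \eqref{eq:cycle}.

Now undo the normalization, allowing the initial scale to vary in a bounded open interval. We obtain an open set of pairs $(x_0,H_0)$ from which BFGS for $f_\varphi$ runs forever and converges geometrically to the origin. All trial points lie in one fixed ball centred at the origin. For large $C$, the function $f=\max\{f_\varphi,|x|-C\}$ agrees with $f_\varphi$ on a neighbourhood of that ball. It is Lipschitz and semi-algebraic, it has bounded level sets, and $0\notin\partial f(0)$.
\end{proof}

\section{Linear convergence of Shor's r-algorithm}\label{sec:shor}

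The r-algorithm with dilation coefficient $\alpha>1$ combines the step \eqref{eq:step} with the update
\[
 H_{k+1}=H_k-(1-\alpha^{-2})\frac{H_ky_ky_k^\top H_k}{y_k^\top H_ky_k}.
\]
As in Section~\ref{sec:conv}, we work with the inverse. It satisfies
\begin{align}\label{eq:shor}
 B_{k+1}=B_k+(\alpha^2-1)\frac{y_ky_k^\top}{y_k^\top H_ky_k},\qquad\det B_{k+1}=\alpha^2\det B_k .
\end{align}
By the inequality of arithmetic and geometric means,
\begin{align}\label{eq:growth}
 \trace B_n\ge d\,(\det B_0)^{1/d}\alpha^{2n/d}.
\end{align}
We show that $B_n$ can grow this fast only if $f(x_n)$ approaches its minimum geometrically. Runs that reach the minimizer in finitely many steps need no discussion.

\begin{theorem}\label{thm:shor}
Let $\alpha>1$ and let $H_0$ be positive definite.
\begin{itemize}
\item[(i)] Let $f$ be $m$-strongly convex and $L$-smooth with respect to the norm $(x^\top Ax)^{1/2}$, for some positive definite $A$. With exact line search,
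\[
 \delta_n\le\delta_0\big(K_0\,\alpha^{-2n/d}\big)^{\frac{m}{(\alpha^2-1)L}},\qquad
 K_0=\frac{\trace(A^{-1}B_0)}{d\,\det(A^{-1}B_0)^{1/d}} .
\]
\item[(ii)] Let $f$ be any norm, and let the steps satisfy \eqref{eq:AW}. Then
\[
 \limsup_{n\to\infty}f(x_n)^{1/n}\le\alpha^{-\frac2{(a+2)d}},\qquad a=\frac1{c_1^2}\Big(1+\frac{\alpha^2-1}{(1-c_2)^2}\Big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
For a strictly convex quadratic, take $A$ to be the Hessian, so that $m=L=1$. The rate in (i) is then $\alpha^{-2/((\alpha^2-1)d)}$, and the conditioning enters only through $K_0$. This proves the conjecture of \cite{BLO08}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:shor}}
\begin{proof}
(i) The change of variables $x\mapsto A^{1/2}x$, $H\mapsto A^{1/2}HA^{1/2}$ commutes with the algorithm, so we may assume that $A=I$. Exact line search gives $g_{k+1}^\top H_kg_k=0$. Hence
\[
 y_k^\top H_ky_k\ge\gamma_k\ge\frac{|g_k|^2}{\trace B_k}\ge\frac{2m\delta_k}{\trace B_k}.
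\]
By \cite[Theorem~2.1.5]{Nes18},
\[
 \frac{|y_k|^2}{2L}\le f(x_k)-f(x_{k+1})+g_{k+1}\cdot s_k=\delta_k-\delta_{k+1}.
\]
Put $b=(\alpha^2-1)L/m$. Taking the trace in \eqref{eq:shor}, we find
\[
 \frac{\trace B_{k+1}}{\trace B_k}\le1+b\Big(1-\frac{\delta_{k+1}}{\delta_k}\Big)\le\Big(\frac{\delta_k}{\delta_{k+1}}\Big)^b .
\]
Thus $\trace B_n\le(\delta_0/\delta_n)^b\trace B_0$. Comparison with \eqref{eq:growth} proves the claim.

(ii) Here $\delta_k=f(x_k)=g_k\cdot x_k$. Put $Q_k=x_k^\top B_kx_k$. The Wolfe condition gives $-y_k^\top H_kg_k\ge(1-c_2)\gamma_k$. Two applications of the Cauchy--Schwarz inequality yield
\begin{align}\label{eq:CS}
 y_k^\top H_ky_k\ge(1-c_2)^2\gamma_k,\qquad\delta_k^2\le\gamma_kQ_k .
\end{align}
We have $x_{k+1}^\top B_kx_{k+1}=Q_k-2t_k\delta_k+\ell_k^2/\gamma_k$. Also, $0\le y_k\cdot x_{k+1}\le\ell_k$, as in \eqref{eq:b}. Therefore \eqref{eq:shor}, \eqref{eq:CS} and \eqref{eq:AW2} give
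\[
 Q_{k+1}\le Q_k+ac_1^2\frac{\ell_k^2}{\gamma_k}\le Q_k\Big(1+a\Big(1-\frac{\delta_{k+1}}{\delta_k}\Big)^2\Big)\le Q_k\Big(\frac{\delta_k}{\delta_{k+1}}\Big)^a .
\]
It follows that $1/\gamma_k\le Q_k/\delta_k^2\le Q_0\delta_0^a\delta_n^{-a-2}$ for $k\le n$. If $G$ bounds the subgradients of $f$, then \eqref{eq:shor} and \eqref{eq:CS} imply
\[
 \trace B_n\le\trace B_0+4G^2a\,n\,Q_0\delta_0^a\delta_n^{-a-2}.
\]
Compare this with \eqref{eq:growth} and take $n$-th roots.
\end{proof}

\end{document}
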